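# Reachable kernels by majority vote

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Kakimura, Kobayashi and Terao proved that weighted intersection of one arbitrary matroid with $d-1$ simple partition matroids has a randomized reachable kernel of size $\tilde O(k^d)$, and extended this to coverable matroids. We give a short counting proof of both statements. It is deterministic and gives the optimal size $O(k^d)$ in the partition case. The same argument handles transversal matroids and matchings. A randomized variant improves their bound for laminar matroids from quasi-polynomial to polynomial.

## 1. Statement and background

Fix $d\ge 2$ and put $r=d-1$. Let $M_0,M_1,\dots,M_r$ be matroids on an $n$-element set $E$. Let $w:E\to\mathbb R_{\ge0}$ be a weight function, and let $1\le k\le n$. A set is *feasible* if it is independent in every $M_i$. As in [1], the matroids have no loops, general matroids are given by independence oracles, and special ones by their usual representations. We write $Y+z$ for $Y\cup\{z\}$ and $\operatorname{span}_i$ for span in $M_i$.

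**Definition** [1]. A random set $R\subseteq E$ is a *reachable kernel* if, for each feasible set $\{x_1,\dots,x_t\}$ of size $t\le k$, the following holds with probability at least $2/3$. There are $y_1,\dots,y_t\in R$ such that, for every $j$,

$$w(y_j)\ge w(x_j)\quad\text{and}\quad\{y_1,\dots,y_j,x_{j+1},\dots,x_t\}\text{ is a feasible set of size }t.\tag{$*$}$$

The kernel is *deterministic* if this always holds.

A matroid is *$g(k)$-coverable* if the span of every independent set of size at most $k$ is a union of at most $g(k)$ parallel classes. A simple partition matroid allows one element from each block of a partition. It is $k$-coverable, since its parallel classes are its blocks.

### Previous results

For arbitrary matroids, Huang and Ward [2] gave a deterministic kernel of size $O(d^{(k-1)d})$. When all the matroids are represented over a common field, representative sets [3] give $O(k^d)$ elements.

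The main theorem of Huang, Kakimura, Kobayashi and Terao allows $M_0$ to be arbitrary. It gives a randomized reachable kernel of size $\tilde O(k^d)$ when $M_1,\dots,M_r$ are simple partition matroids [1, Theorem 1]. More generally, it gives size $\tilde O(k\prod_i g_i(k))$ when each $M_i$ with $i\ge1$ is $g_i(k)$-coverable [1, Theorem 2]. I know of no other proof of these statements.

### What is new

We prove the general statement, with no randomness and no logarithmic factor.

**Theorem 1.** *Let $M_0$ be arbitrary, and let $M_i$ be $g_i(k)$-coverable for $1\le i\le r$. A deterministic polynomial-time algorithm finds a deterministic reachable kernel of size at most*
$$2(4r)^r\,k\prod_{i=1}^r g_i(k).$$
*In particular, the size is $O(k^d)$ when $M_1,\dots,M_r$ are simple partition matroids.*

Section 2 contains the whole proof. Section 3 applies the method to the remaining results of [1]. In every row below, $M_0$ is arbitrary.

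| Other constraints | Size in [1] | Size here |
|---|---|---|
| simple partition, cographic, or transversal | $\tilde O(k^d)$, randomized | $O(k^d)$, deterministic |
| coverable | $\tilde O(k\prod g_i(k))$, randomized | $O(k\prod g_i(k))$, deterministic |
| coverable, $d=2$ | $k^2(g(k)+1)$, deterministic | $8k\,g(k)$, deterministic |
| graphic | $\tilde O(k^{2d-1})$, randomized | $O(k^{2d-1})$, deterministic |
| matching in a graph | $\tilde O(k^3)$, randomized | $O(k^3)$, deterministic |
| laminar | $k^{O(d\log k)}$, randomized | $\tilde O(k^{2d-1})$, randomized |

**The simplification.** The proof in [1] uses three exchange lemmas and a sampling estimate to show that a random trial occasionally finds *some* replacement for a given element. It then amplifies this probability and adds up the errors along a sequence of exchanges, which itself depends on the random choices.

We name the replacement in advance: it is the heaviest element that fits. The task is then to find one fixed set of elements. Each of them is found in at least half of a short list of trials, so a majority vote finds them all. This removes the exchange lemmas, the amplification and the error accounting.

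**Credit.** Running greedy on subsets where the other constraints are harmless is the idea of [1], and we keep it. Bucketing by colours goes back to colour coding [4] and was used for matching kernels in [5]. Our colourings are a standard universal hash family [6]. Voting over hashed subsets was used for fault-tolerant spanners in [7]. The only outside facts used to prove Theorem 1 are the basic properties of span and Bertrand's postulate.

## 2. Proof of Theorem 1

Order $E$ by non-increasing weight, breaking ties once and for all. Say that $z$ *extends* $Y$ if $z\notin Y$ and $Y+z$ is feasible. If $|Y|<k$ and some element extends $Y$, call the first such element the *leader* of $Y$.

### Step 1. It suffices to keep all leaders

Given a feasible set $\{x_1,\dots,x_t\}$ with $t\le k$, define successively
$$y_j=\text{the leader of }\{y_1,\dots,y_{j-1},x_{j+1},\dots,x_t\}.$$
By induction, $x_j$ extends this set. So $y_j$ exists and comes no later than $x_j$, which gives $(*)$.

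### Step 2. Greedy finds a leader in a clean set

*Greedy on $S$* scans $S\subseteq E$ in order. It takes an element whenever the set taken remains independent in $M_0$ and of size at most $k$.

Call $S$ *clean for $Y$* if, for every $z\in S\setminus Y$, the set $Y+z$ satisfies all the constraints other than $M_0$.

> *If $S$ is clean for $Y$ and contains the leader $y$ of $Y$, then greedy on $S$ takes $y$.*

Indeed, an element of $S$ before $y$ does not extend $Y$. As $S$ is clean, that element lies in $\operatorname{span}_0(Y)$. This flat has rank less than $k$ and does not contain $y$. So when greedy reaches $y$, it holds fewer than $k$ elements, and they do not span $y$.

### Step 3. Vote

Given a prime $q$ and a nonempty set $V$, name the members of $V$ by distinct vectors in $\mathbb F_q^\ell$, with $\ell$ minimal. Each $a\in\mathbb F_q^\ell$ defines a *linear $q$-colouring* $v\mapsto a\cdot v$. There are at most $q|V|$ such colourings. Two distinct members get the same colour in exactly a $1/q$ fraction of them, because $a\cdot(v-v')=0$ defines a hyperplane.

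Put $g_i=\min(g_i(k),n)$, and choose primes $q_i$ with $2rg_i\le q_i\le4rg_i$.

> **Algorithm.** A *trial* consists of a linear $q_i$-colouring of the parallel classes of $M_i$, for each $i=1,\dots,r$. It gives each element an $r$-tuple of colours, and elements with the same tuple form a *bucket*. In every trial, run greedy on every bucket. Output the set $R$ of elements taken in at least half of the trials.

*Time.* There are at most $\prod_i(q_in)=n^{O(d)}$ trials, each taking polynomial time.

*Size.* A trial takes at most $k\prod_iq_i$ elements. By double counting, $|R|\le2k\prod_iq_i$, which is within the stated bound.

*Correctness.* Let $y$ be the leader of $Y$. For each $i\ge1$, the set $\operatorname{span}_i(Y)$ consists of at most $g_i$ parallel classes, none containing $y$. Call a trial *bad* if, for some $i$, one of these classes gets the same colour as the class of $y$. The fraction of bad trials is at most
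$$\sum_{i=1}^r\frac{g_i}{q_i}\le\frac12 .$$
In every other trial, the bucket of $y$ avoids $\operatorname{span}_i(Y)$ for all $i\ge1$. It is therefore clean for $Y$, and greedy takes $y$ by Step 2. So $R$ contains every leader, and Step 1 completes the proof. ∎

### Two remarks

**The randomized statement needs neither primes nor voting.** Colour the classes of $M_i$ independently and uniformly with $2rg_i$ colours. Keep everything taken in $\lceil\log_2 3k\rceil$ independent trials. By the same count, each leader is missed with probability at most $1/(3k)$. The leaders $y_1,\dots,y_t$ of Step 1 do not depend on the colourings, so all are kept with probability at least $2/3$.

**The bound $O(k^d)$ is optimal.** Let $E=\mathbb Z_k^d$ with unit weights, and take one simple partition matroid for each coordinate. For $x\in E$, the set $X=\{x+(j,\dots,j):j\in\mathbb Z_k\}$ is feasible, and only $x$ extends $X\setminus\{x\}$. Taking $x_1=x$ in $(*)$ forces $y_1=x$. So every reachable kernel has expected size at least $\frac23k^d$.

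## 3. The other constraints

Steps 1 and 2 use nothing about the constraints other than $M_0$. Each further result therefore needs only a supply of clean buckets.

### Graphic and cographic matroids

These are cases of Theorem 1, by standard counts. A forest with at most $k$ edges touches at most $2k$ vertices, so graphic matroids are $\binom{2k}2$-coverable.

In a cographic matroid, pick one element from each parallel class of a flat of rank at most $k$. The restriction to these $m$ elements is the cographic matroid of a connected graph with no edge cut of size 1 or 2. Let this graph have $v$ vertices. Either $v=1$ or all degrees are at least 3, so $k\ge m-v+1\ge m/3$. Thus cographic matroids are $3k$-coverable.

### Transversal matroids and matchings

**Theorem 2.** *Let $M_0$ be arbitrary. A deterministic polynomial-time algorithm finds a deterministic reachable kernel*

*(a) of size $O(k^d)$, if $M_1,\dots,M_r$ are transversal;*

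*(b) of size $O(k^3)$, if $E$ is the edge set of a graph and the feasible sets are the matchings independent in $M_0$.*

*Proof.* We vote as in Step 3, with different buckets. Let $y$ be the leader of $Y$. It suffices to show that, in at least half of the trials, $y$ lies in a bucket that is clean for $Y$.

(a) Let $M_i$ be given by a bipartite graph between $E$ and $W_i$. Choose a prime $q\in[2rk,4rk]$. A trial consists of a linear $q$-colouring of each $W_i$. Bucket $(\gamma_1,\dots,\gamma_r)$ contains the elements that have, for every $i$, a neighbour of colour $\gamma_i$ in $W_i$. These $q^r$ buckets may overlap, but we still have $|R|\le2kq^r$.

For each $i$, fix a matching of $Y+y$ into $W_i$, and let $\gamma_i$ be the colour of the partner of $y$. In all but at most an $rk/q\le1/2$ fraction of the trials, for every $i$, no partner in $W_i$ of an element of $Y$ has colour $\gamma_i$. Then each $z\notin Y$ in bucket $(\gamma_1,\dots,\gamma_r)$ has a neighbour in each $W_i$ that is not matched to $Y$. So this bucket is clean, and it contains $y$.

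(b) Choose a prime $q\in[8k,16k]$. A trial is a linear $q$-colouring of the vertices. Bucket the edges by the set of colours on their ends, so that $|R|\le2kq^2$. In all but at most a $2\cdot2k/q\le1/2$ fraction of the trials, neither end of $y$ shares a colour with a vertex covered by $Y$. Then no edge in the bucket of $y$ touches $Y$, so the bucket is clean. ∎

### Laminar matroids

A laminar matroid is given by capacities $c(A)$ on a family $\mathcal L$ of nonempty subsets of $E$, any two of which are nested or disjoint. A set $I$ is independent if $|I\cap A|\le c(A)$ for all $A\in\mathcal L$.

**Theorem 3.** *Let $M_0$ be arbitrary and let $M_1,\dots,M_r$ be laminar. A randomized polynomial-time algorithm finds a reachable kernel of size $O(k^{2d-1}\log 3k)$.*

Consider first a single laminar matroid. Add the constraints that $E$ has capacity at most $k$ and that each singleton has capacity 1. Then lower each capacity to the minimum capacity of a member containing it. This does not change the independent sets of size at most $k$. Now $\mathcal L$ is a tree under inclusion, with root $E$ and the singletons as leaves.

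Give $E$ a *palette* of $c(E)\le k$ colours. Going down the tree, give each member $A$ a uniformly random $c(A)$-subset of its parent's palette, using fresh randomness each time. Each element receives the one colour in the palette of its singleton. (Colourings with at most $c(A)$ colours on each $A$ are a known tool; see [8, Lemma 4.3].)

**Lemma 4.** *Suppose $y\notin Y$, $|Y|<k$, and $Y+y$ is independent. With probability at least $1/k$, the set $Y+z$ is independent for every $z\notin Y$ that has the same colour as $y$.*

*Proof.* Let $\gamma$ be the colour of $y$. Call $A\in\mathcal L$ *full* if $|Y\cap A|=c(A)$. It suffices that no full set has $\gamma$ in its palette, since then no element of colour $\gamma$ lies in a full set.

Let $\{y\}=B_0\subset B_1\subset\dots\subset B_m=E$ be the members containing $y$, and condition on their palettes. Put $s_j=|(Y+y)\cap B_j|$, so that $s_j\le c(B_j)$.

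A full set does not contain $y$, so it lies inside some ring $B_j\setminus B_{j-1}$. The palette of a member $A$ inside this ring is a uniform $c(A)$-subset of the palette of $B_j$. It therefore contains $\gamma$ with probability $c(A)/c(B_j)\le c(A)/s_j$.

The maximal full sets in the ring are disjoint, so their capacities sum to at most $|Y\cap(B_j\setminus B_{j-1})|=s_j-s_{j-1}$. By a union bound, all full sets in the ring avoid $\gamma$ with probability at least
$$1-\frac{s_j-s_{j-1}}{s_j}=\frac{s_{j-1}}{s_j}.$$
Different rings consist of disjoint subtrees, so these events are independent under the conditioning. They all hold with probability at least
$$\prod_{j=1}^m\frac{s_{j-1}}{s_j}=\frac1{|Y|+1}\ge\frac1k.\qquad∎$$

*Proof of Theorem 3.* In one trial, colour $E$ as above for each of $M_1,\dots,M_r$ independently. Bucket the elements by their tuples of colours, and run greedy on every bucket. This takes at most $k^{r+1}$ elements. By Lemma 4 and Step 2, it takes any given leader with probability at least $k^{-r}$.

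Let $R$ consist of everything taken in $T=\lceil k^r\ln3k\rceil$ independent trials. Then $|R|\le Tk^{r+1}=O(k^{2d-1}\log3k)$. Each leader is missed with probability at most $(1-k^{-r})^T\le1/(3k)$. So the at most $k$ leaders in Step 1 all lie in $R$ with probability at least $2/3$. ∎

## References

1. C.-C. Huang, N. Kakimura, Y. Kobayashi and T. Terao. Polynomial kernels with reachability for weighted $d$-matroid intersection. arXiv:2603.17345, 2026.
2. C.-C. Huang and J. Ward. FPT-algorithms for the $\ell$-matchoid problem with a coverage objective. *SIAM J. Discrete Math.*, 2023. arXiv:2011.06268.
3. D. Marx. A parameterized view on matroid optimization problems. *Theoret. Comput. Sci.* 410, 2009.
4. N. Alon, R. Yuster and U. Zwick. Color-coding. *J. ACM* 42, 1995.
5. R. Chitnis, G. Cormode, H. Esfandiari, M. Hajiaghayi, A. McGregor, M. Monemizadeh and S. Vorotnikova. Kernelization via sampling with applications to dynamic graph streams. arXiv:1505.01731, 2015.
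6. J. L. Carter and M. N. Wegman. Universal classes of hash functions. *J. Comput. System Sci.* 18, 1979.
7. G. Bodwin, M. Dinitz and C. Robelle. Optimal vertex fault-tolerant spanners in polynomial time. *SODA*, 2021. arXiv:2007.08401.
8. Combinatorial perpetual scheduling: existence and computation of low-height schedules. arXiv:2602.11826, 2026.
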